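\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmq}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\Zb}{\overline{Z}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Estimating a logistic regression with the constant step online Newton algorithm:
$L^{p}$ and almost sure rates of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logistic regression is often fitted to large, badly conditioned samples. For this
setting, \cite{BM13} proposed an online Newton algorithm with a constant step and a
cost per observation linear in the dimension. Its best version in practice expands
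each loss around the current averaged iterate, and they left its convergence open.
We prove that this algorithm, unmodified, converges from every starting point. In
every $L^{p}$, it stays within $1/n$, up to logarithms, of the algorithm that expands
the losses around the unknown minimizer. We deduce a bound of order $1/n$ on the excess
risk in which no term involves the smallest eigenvalue of the Hessian. In a well
specified model, its variance term is within a factor $8/7$ of the Cram\'er--Rao bound.
We also obtain the limit distribution and the exact almost sure rate.
\end{abstract}

\section{Introduction}

The parameter of a logistic regression is the minimizer $m$ of a convex risk on
$\mathbb{R}^{d}$. This risk is not strongly convex: its curvature vanishes at infinity,
and the smallest eigenvalue $\lambda_{\min}$ of its Hessian at $m$ is often tiny. With
a large sample, one looks for estimators of $m$ that read each observation once and
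spend $O(d)$ operations on it.

The usual choice is the averaged stochastic gradient algorithm with decreasing steps,
which is asymptotically efficient \citep{PJ92}. Its non asymptotic bounds of order
$1/n$ involve $1/\lambda_{\min}$, either in the first term \citep{Bach14} or in the next
one \citep{GP23}. Variance reduced algorithms have sharp guarantees under strong
convexity \citep{FGKS15,LMWJ22}. Stochastic Newton algorithms address the conditioning
by estimating a $d\times d$ matrix; see \cite{BGP20}, and \cite{GPS26} for recent work on
reducing their cost.

For least squares, \cite{BM13} showed that averaging with a \emph{constant} step gives
the rate $1/n$ whatever $\lambda_{\min}$ is. For the logistic loss the same method is
biased (see also \citealp{DDB20}). They therefore replaced each loss by its quadratic
expansion around a support point, which keeps the cost at $O(d)$. They analysed a
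two-stage version, in which half of the sample is spent on finding a support point that
is then frozen. For large $n$, their bound is of order
$\kappa^{3/2}\rho^{3}d\,(1+RD)^{4}/n$. Here $\kappa$ is a kurtosis, $\rho$ compares the
second moment of the covariates with the Hessian, $R$ bounds the covariates and $D$ is
the initial distance to $m$. The version that did best in their experiments is fully
recursive: its support point is the current average of the iterates. They left its
convergence as an open problem. To our knowledge, even its consistency has not been
proved since.

The purpose of this paper is to solve this problem. We show that the fully recursive
algorithm behaves, to first order, as if its support point were $m$. This gives the
rate $1/n$ without $\lambda_{\min}$, with the same leading term as for least squares. In
a well specified model this term is of order $(d+R^{2}D^{2})/n$ and contains neither
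$\kappa$ nor $\rho$.

The strategy is the one used by \cite{God15} for the geometric median, whose risk is
also strongly convex only locally. One first proves rough bounds on all moments, by
expanding the powers of a one-step inequality. Markov's inequality at a high order
then excludes the region of weak curvature. Next one linearizes at $m$, controls the
quadratic remainder by the bounds already obtained, and concludes with Abel's transform
and the Borel--Cantelli lemma. The new difficulty is that, with a constant step, the
iterates do not converge, while their average feeds back into the recursion. Two
observations overcome it. The rough bounds hold for an energy in which the Hessian
term acts as a friction. Moreover, Abel's transform applied to this term shows that the
average follows the anchored iteration of \cite{Hal67}, with a vanishing gradient error.

These observations have relatives elsewhere. Averaging is viewed as a second order
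dynamics in \cite{FB15}, and Hessian-driven friction is studied in \cite{AABR02}. Past
gradients are transported to the current point in \cite{Arn19} and \cite{TC22}. Our use
of the third derivative of the loss follows \cite{Bach10}.

Section \ref{sec:def} contains the assumptions and the convexity properties, and Section
\ref{sec:algo} the algorithms. The $L^{p}$ rates and the bound on the excess risk are in
Section \ref{sec:lp}, and the almost sure rates in Section \ref{sec:as}. The main lemmas
are stated next to the theorems they serve. All proofs are in the Appendix.

\section{Definitions and convexity properties}\label{sec:def}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{k}$ for the $L^{k}$ norm of a real
random variable, and $\preceq$ for the order on symmetric matrices. Let $(X,Y)$ be a
random pair with $X\in\mathbb{R}^{d}$, let $\ell$ be a measurable loss, and set
\[
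G(h):=\E\left[\ell(Y,\scal{X,h})-\ell(Y,0)\right].
\]
The gradient and the Hessian of $G$ at $h$ are denoted by $\Phi(h)$ and $\Gamma_{h}$.
Derivatives of $\ell$ are taken in its second argument. We work under the basic
assumptions of \cite{BM13}, without their kurtosis condition.
\begin{itemize}
\item[\textbf{(A1)}] $|X|\le R$ almost surely. Each $\ell(y,\cdot)$ is of class $C^{3}$, with
$|\ell'|\le1$, $0\le\ell''\le1/4$ and $|\ell'''|\le\ell''$.
\item[\textbf{(A2)}] $G$ has a minimizer $m$, and $\Gamma:=\Gamma_{m}$ is invertible.
\end{itemize}
The conditions on $\ell$ hold for the logistic loss $\ln(1+e^{-ys})$, $y=\pm1$, and for
the robust regression loss $\ln\cosh((y-s)/2)$. In both cases, $\Gamma$ is invertible
once the space is restricted to the span of the support of $X$. The model need not be
well specified.

Let $|u|_{\Gamma}^{2}:=\scal{u,\Gamma u}$ and $|u|_{*}^{2}:=\scal{u,\Gamma^{-1}u}$. Let
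$\Sigma:=\E[\ell'(Y,\scal{X,m})^{2}XX^{T}]$, and let $\sigma^{2}$ be the smallest number
such that $\Sigma\preceq\sigma^{2}\Gamma$. In a well specified logistic model,
$\Sigma=\Gamma$. Our bounds also use the constant
\begin{equation}\label{nu}
\nu:=\sup_{u\ne0}\ \sup_{k\ge1}\ \frac{\|\scal{X,u}^{2}\|_{k}}{k^{2}\,|u|_{\Gamma}^{2}} .
\end{equation}
This is not a further assumption, since $4\le\nu\le R^{2}/\lambda_{\min}$. The constant
$\nu$ is unchanged by invertible linear transformations of $X$, so it can stay bounded
while $\lambda_{\min}\to0$. For instance, if $\E[XX^{T}]\preceq\rho\Gamma$ and $X$ is
log-concave, Borell's lemma shows that $\nu$ is at most a universal multiple of $\rho$.

\begin{lem}\label{lem:convex}
Assume \textbf{(A1)} and \textbf{(A2)}. Let $h\in\mathbb{R}^{d}$, $r:=|h-m|_{\Gamma}$ and
$\Delta:=G(h)-G(m)$.
\begin{itemize}
\item[\textbf{(P1)}] $|\E[\vartheta X]|_{*}^{2}\le\nu\,\E[\vartheta^{2}]$ for every real
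$\vartheta\in L^{2}$, and $\|\,|X|_{*}^{2}\|_{k}\le k^{2}\nu d$ for $k\ge1$.
\item[\textbf{(P2)}] $r\le\sqrt{2\Delta}+2\nu\Delta$.
\item[\textbf{(P3)}] $|\Phi(h)-\Gamma(h-m)|_{*}\le\min(\nu^{3/2}r^{2},\sqrt{\nu}+r)$ and
$\sqrt{2\Delta}\le r+\nu^{3/2}r^{2}$.
\item[\textbf{(P4)}] If $4\nu r\le1$, then $\Gamma\preceq2\Gamma_{h}$.
\end{itemize}
\end{lem}

\section{The algorithms}\label{sec:algo}

Let $(X_{j},Y_{j})$ be independent copies of $(X,Y)$, and let $\E_{j}$ be the conditional
expectation given the observations up to time $j$. Fix any $Z_{1}\in\mathbb{R}^{d}$ and a
step $0<\gamma\le1/R^{2}$. The online Newton algorithm of \cite{BM13} is
\begin{equation}\label{algo}
Z_{j+1}=Z_{j}-\gamma c_{j+1}X_{j+1},\qquad
c_{j+1}:=\alpha_{j+1}+\beta_{j+1}\scal{X_{j+1},Z_{j}-\Zb_{j}},\qquad
\Zb_{j}:=\frac1j\sum_{i=1}^{j}Z_{i},
\end{equation}
where $\alpha_{j+1}$ and $\beta_{j+1}$ are the values of $\ell'$ and $\ell''$ at
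$(Y_{j+1},\scal{X_{j+1},\Zb_{j}})$. The estimator is $\Zb_{n}$. The algorithm stores two
vectors, and needs neither a projection nor the sample size.

We compare it with the \emph{oracle algorithm}, whose support point is $m$. Let
$\alpha^{*}_{j}$ and $\beta^{*}_{j}$ be the values of $\ell'$ and $\ell''$ at
$(Y_{j},\scal{X_{j},m})$, and let $H_{j}:=\beta^{*}_{j}X_{j}X_{j}^{T}$. Set $Z_{1}^{*}=Z_{1}$ and
\begin{equation}\label{oracle}
Z^{*}_{j+1}=Z^{*}_{j}-\gamma c^{*}_{j+1}X_{j+1},\qquad
c^{*}_{j+1}:=\alpha^{*}_{j+1}+\beta^{*}_{j+1}\scal{X_{j+1},Z^{*}_{j}-m},\qquad
\Zb^{*}_{j}:=\frac1j\sum_{i=1}^{j}Z^{*}_{i}.
\end{equation}

Replacing $(X,h,\gamma)$ by $(X/R,Rh,\gamma R^{2})$ reduces everything to $R=1$.
\emph{Theorems are stated for general $R$. Lemmas and proofs assume $R=1$, hence
$\gamma\le1$.} We use the notation
\begin{gather*}
D:=|Z_{1}-m|,\quad T_{j}:=Z_{j}-m,\quad T^{*}_{j}:=Z^{*}_{j}-m,\quad
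u_{j}:=\Zb_{j}-m,\quad u^{*}_{j}:=\Zb^{*}_{j}-m,\\
V_{j}:=Z_{j}-\Zb_{j},\quad r_{j}:=|u_{j}|_{\Gamma},\quad
\Delta_{j}:=G(\Zb_{j})-G(m),\quad \Phi_{j}:=\Phi(\Zb_{j}),\\
q_{j}:=\beta_{j+1}\scal{X_{j+1},V_{j}}^{2},\qquad
Q_{j}:=\E_{j}[q_{j}]=\scal{V_{j},\Gamma_{\Zb_{j}}V_{j}} .
\end{gather*}
The definitions give $V_{1}=0$ and, for $j\ge1$,
\begin{equation}\label{basic}
V_{j+1}=j\left(\Zb_{j+1}-\Zb_{j}\right)=\frac{j}{j+1}\left(V_{j}-\gamma c_{j+1}X_{j+1}\right),
\qquad c_{j+1}^{2}\le2+\frac{q_{j}}{2}.
\end{equation}
Introduce the martingale differences $\xi_{j+1}:=c_{j+1}X_{j+1}-\E_{j}[c_{j+1}X_{j+1}]$
and their sums $M_{j}:=\sum_{i=1}^{j}\xi_{i+1}$. Define $\xi^{*}_{j+1}$ and $M^{*}_{j}$ in
the same way from $c^{*}_{j+1}$. Finally, let $\delta_{1}:=0$ and
\[
\delta_{j}:=\Gamma_{\Zb_{j}}V_{j}-(j-1)(\Phi_{j}-\Phi_{j-1})\quad(j\ge2),\qquad
S_{j}:=M_{j}+\sum_{i=1}^{j}\delta_{i}.
\]

\begin{lem}\label{lem:dec}
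For all $j\ge1$, $|V_{j}|\le\gamma(j-1)/2$ and
\begin{equation}\label{halpern}
u_{j+1}=\frac{j}{j+1}\left(u_{j}-\gamma\Phi_{j}-\gamma\frac{S_{j}}{j}\right)+\frac{T_{1}}{j+1}.
\end{equation}
For all $j\ge2$,
\begin{equation}\label{delta}
(j-1)\,|\delta_{j}|_{*}\le\min\left(\sqrt{\nu Q_{j}}\,|V_{j}|,\ \nu^{3/2}|V_{j}|_{\Gamma}^{2}\right).
\end{equation}
\end{lem}

Thus the average performs a gradient descent on $G$ itself, anchored at $Z_{1}$, with
gradient error $S_{j}/j$. Let $A:=I-\gamma\Gamma$ and
$\varepsilon_{j}:=\Phi_{j}-\Gamma u_{j}$. Linearizing \eqref{halpern}, and summing
\eqref{oracle}, we get
\begin{align}
(j+1)u_{j+1}&=A\,ju_{j}+T_{1}-\gamma\left(S_{j}+j\varepsilon_{j}\right),\label{lin}\\
(j+1)u^{*}_{j+1}&=A\,ju^{*}_{j}+T_{1}-\gamma M^{*}_{j}.\label{linstar}
\end{align}

\section{$L^{p}$ rates of convergence}\label{sec:lp}

The remainder terms are expressed with
\[
L_{n}:=1+RD+(\ln n)^{2},\qquad B_{n}:=(\nu L_{n})^{7}\left(d+\frac{1}{\gamma R^{2}}\right).
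\]

\subsection{Distance to the oracle algorithm}\label{sec:coupling}

\begin{theo}\label{th:coupling}
Assume \textbf{(A1)} and \textbf{(A2)}, and let $0<\gamma\le1/R^{2}$. For every integer
$p\ge1$ there is a constant $C_{p}$, depending only on $p$, such that for all $n\ge1$,
\[
\left(\E\left[|\Zb_{n}-\Zb^{*}_{n}|_{\Gamma}^{2p}\right]\right)^{\frac{1}{2p}}\le C_{p}\frac{B_{n}}{n}.
\]
\end{theo}

The proof rests on three lemmas. We fix $p$ and $n$ and write $L:=L_{n}$. The notation
$x\lesssim y$ means $x\le Cy$, with $C$ depending only on $p$. The first lemma is the
rough bound on all moments. It uses no lower bound on the curvature.

\begin{lem}\label{lem:energy}
For $j\ge2$, define the energy
\[
W_{j}:=\frac{|V_{j}|^{2}}{2\gamma(j-1)}+\Delta_{j-1}+\frac12\sum_{i=2}^{j-1}\frac{q_{i}}{i-1}.
\]
Then $\|W_{j}\|_{k}\le1+D+24k(1+\ln j)$ for every integer $k\ge1$.
\end{lem}

This does not show that $\Delta_{j}\to0$. It does show that $S_{j}/j\to0$, and
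\eqref{halpern} then gives a first rate.

\begin{lem}\label{lem:first}
Let $a:=\nu^{3}L^{4}(d+1/\gamma)$ and $n_{0}:=\lceil C_{0}\nu^{3}La\rceil$, where
$C_{0}\ge1$ is a large enough constant depending only on $p$. If $n\ge2$, there is an
event $\Omega$ of probability at least $1-n^{-14p}$ on which the following hold.
\begin{itemize}
\item[(i)] $\sum_{i=2}^{n}Q_{i}/(i-1)\lesssim L^{3/2}$ and, for $j\le n$,
\[
\Delta_{j}\lesssim L,\quad |V_{j}|^{2}\lesssim\gamma(j-1)L,\quad
|u_{j}|^{2}\lesssim D^{2}+\gamma jL,\quad
\Big(\sum_{i\le j}|\delta_{i}|_{*}\Big)^{2}\lesssim\nu jL^{5/2}.
\]
\item[(ii)] For $n_{0}\le j\le n$, $r_{j}^{2}\lesssim a/j$ and $|V_{j}|_{\Gamma}^{2}\le2Q_{j}$.
\end{itemize}
\end{lem}

The third lemma says that the two algorithms are driven by almost the same noise.

\begin{lem}\label{lem:noise}
If $n\ge n_{0}$, then $\big\|\sum_{j<n}(c_{j+1}-c^{*}_{j+1})^{2}\big\|_{2p}\lesssim n_{0}L$.
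\end{lem}

\subsection{Excess risk and $L^{p}$ rates of the online Newton algorithm}\label{sec:risk}

Let
\[
d_{\gamma}:=\Tr(\Gamma^{-1}\Sigma)+\frac{\gamma R^{2}}{8-\gamma R^{2}}\,\sigma^{2}d\ \le\ \frac87\,\sigma^{2}d .
\]

\begin{theo}\label{th:risk}
Assume \textbf{(A1)} and \textbf{(A2)}, and let $0<\gamma\le1/R^{2}$. There is a universal
constant $C$ such that for all $n\ge1$,
\begin{equation}\label{risk}
\E\left[G(\Zb_{n})-G(m)\right]\le\frac{1}{2n}
\left(\sqrt{d_{\gamma}}+\frac{|Z_{1}-m|}{\sqrt{\gamma}}+C\frac{B_{n}}{\sqrt n}\right)^{2}.
\end{equation}
For every integer $p\ge1$ there is $C_{p}'$, depending only on $p$, such that for all $n\ge1$,
\begin{equation}\label{lprate}
\left(\E\left[|\Zb_{n}-m|_{\Gamma}^{2p}\right]\right)^{\frac1{2p}}
\le\frac{|Z_{1}-m|}{\sqrt{\gamma n}}+C_{p}'\left(\nu\sqrt{\frac dn}+\frac{B_{n}}{n}\right).
\end{equation}
\end{theo}

We have $\sup_{n}L_{n}^{7}/\sqrt n\lesssim(1+RD)^{7}$ and $\sigma^{2}\le\nu$. Hence
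$n\,\E[G(\Zb_{n})-G(m)]$ is bounded, uniformly in $n$, by a polynomial in $d$, $\nu$, $RD$
and $1/(\gamma R^{2})$. In a well specified logistic model with $\gamma=1/R^{2}$, the
leading term of \eqref{risk} is
\[
\frac{1}{2n}\left(\sqrt{8d/7}+RD\right)^{2},
\]
to be compared with the efficient value $d/(2n)$. It dominates the remainder once $n$
exceeds a multiple of $(\nu L_{n})^{14}d$. For fixed $\nu$ and $RD$, this threshold is
linear in the dimension up to logarithms.

\begin{rmq}
The exponent $7$ in $B_{n}$ has not been optimized. The remainder depends, through
$\nu$, on all the moments of the covariates. We do not claim that it can be bounded in
terms of their fourth moments alone.
\end{rmq}

Theorem \ref{th:risk} combines Theorem \ref{th:coupling} with the next lemma. This is a
variant of known results on least squares \citep{BM13,DB15,Jain17}, which we prove in the
form that we need.

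\begin{lem}\label{lem:oracle}
For all integers $k,j\ge1$,
\begin{equation}\label{energystar}
\Big\||T^{*}_{j}|^{2}+\gamma\sum_{i<j}\beta^{*}_{i+1}\scal{X_{i+1},T^{*}_{i}}^{2}\Big\|_{k}
\le D^{2}+48k\gamma^{2}j .
\end{equation}
Moreover, with $C_{p}''$ depending only on $p$,
\[
\big\||u^{*}_{n}|_{\Gamma}\big\|_{2}\le\frac{D}{\sqrt{\gamma n}}+\sqrt{\frac{d_{\gamma}}{n}}
+\frac{\nu D\sqrt{d/\gamma}}{n},\qquad
\big\||u^{*}_{n}|_{\Gamma}\big\|_{2p}\le\frac{D}{\sqrt{\gamma n}}
+C_{p}''\frac{\nu\sqrt{d(n+D^{2}/\gamma)}}{n}.
\]
\end{lem}

\section{Almost sure rates of convergence}\label{sec:as}

Let $H$ have the law of $H_{j}$, and let $\Lambda$ be the unique symmetric solution of
$\Gamma\Lambda+\Lambda\Gamma-\gamma\E[H\Lambda H]=\gamma\Sigma$. Set
\[
\Sigma_{\gamma}:=\Gamma^{-1}\big(\Sigma+\E[(H-\Gamma)\Lambda(H-\Gamma)]\big)\Gamma^{-1}.
\]
This is the limit covariance of averaged \emph{linear} recursions with a constant step
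\citep{DB15,Mou20}. It also governs the non linear algorithm \eqref{algo}.

\begin{theo}\label{th:as}
Assume \textbf{(A1)} and \textbf{(A2)}, and let $0<\gamma\le1/R^{2}$. For every $\eta>0$,
$|\Zb_{n}-\Zb^{*}_{n}|=o(n^{-1+\eta})$ almost surely. For every $v\in\mathbb{R}^{d}$,
\[
\limsup_{n\to\infty}\sqrt{\frac{n}{2\ln\ln n}}\,\scal{v,\Zb_{n}-m}=\sqrt{\scal{v,\Sigma_{\gamma}v}}\quad a.s.
\]
In particular, $\Zb_{n}\to m$ almost surely. Moreover, $\sqrt n(\Zb_{n}-m)$ converges in
law to $\mathcal{N}(0,\Sigma_{\gamma})$, and
\begin{equation}\label{sandwich}
\Gamma^{-1}\Sigma\Gamma^{-1}\preceq\Sigma_{\gamma}\preceq\Gamma^{-1}\Sigma\Gamma^{-1}
+\frac{\gamma R^{2}\sigma^{2}}{8-\gamma R^{2}}\,\Gamma^{-1}.
\end{equation}
\end{theo}

By Fatou's lemma, the convergence in law shows that the powers of $n$ in Theorem
\ref{th:risk} cannot be improved when $\Sigma\ne0$.

\appendix
\section{Appendix}

Inside one step of a recursion, we drop the index $j+1$ from $X$, $\alpha$, $\beta$, $c$,
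$H$ and the starred quantities.

\subsection{Proofs of Sections \ref{sec:def} and \ref{sec:algo}}

Since $|\ell'''|\le\ell''$, Gronwall's lemma gives
\begin{equation}\label{sc}
e^{-|t|}\ell''(y,s)\le\ell''(y,s+t)\le e^{|t|}\ell''(y,s).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
We have $|\E[\vartheta X]|_{*}=\sup_{|w|_{\Gamma}=1}\E[\vartheta\scal{X,w}]$, and
$|X|_{*}^{2}=\sum_{i=1}^{d}\scal{X,w_{i}}^{2}$ for a basis $(w_{i})$ that is orthonormal
for $|\cdot|_{\Gamma}$. So \textbf{(P1)} follows from \eqref{nu}.

Let $t:=\scal{X,h-m}$ and $\beta^{*}:=\ell''(Y,\scal{X,m})$. Then
\[
\E[\beta^{*}t^{2}]=r^{2},\qquad \|\beta^{*}t\|_{2}\le r/2,\qquad \|t^{2}\|_{2}\le4\nu r^{2}.
\]
Integrate \eqref{sc} twice, and use $\Phi(m)=0$ and $e^{-x}\ge(2-x)/(2+x)$ for $x\ge0$:
\[
\Delta\ge\E\left[\beta^{*}\big(e^{-|t|}+|t|-1\big)\right]\ge\E\left[\frac{\beta^{*}t^{2}}{2+|t|}\right].
\]
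By the Cauchy--Schwarz inequality,
$r^{4}\le\Delta\,\E[\beta^{*}t^{2}(2+|t|)]\le\Delta(2r^{2}+2\nu r^{3})$. This implies \textbf{(P2)}.

Since $|\ell'''|\le1/4$, we can write $\Phi(h)-\Gamma(h-m)=\E[\vartheta X]$ with
$|\vartheta|\le t^{2}/8$. By \textbf{(P1)}, its norm $|\cdot|_{*}$ is at most
$\nu^{3/2}r^{2}$. Also $|\Phi(h)|_{*}\le\sqrt\nu$ and $|\Gamma(h-m)|_{*}=r$. Integrating the
first bound along $[m,h]$ gives $2\Delta\le r^{2}+\frac23\nu^{3/2}r^{3}$, which completes
\textbf{(P3)}.

Finally, \eqref{sc} gives
$\scal{v,(\Gamma-\Gamma_{h})v}\le\E[\beta^{*}|t|\scal{X,v}^{2}]\le2\nu r|v|_{\Gamma}^{2}$,
and \textbf{(P4)} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dec}]
We have $V_{j}-\gamma cX=(I-\gamma\beta XX^{T})V_{j}-\gamma\alpha X$, and the matrix has norm
at most $1$. By \eqref{basic}, $(j+1)|V_{j+1}|\le j|V_{j}|+\gamma j$. Hence
$|V_{j}|\le\gamma(j-1)/2$.

By the definition of $\delta_{j}$,
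\[
\E_{j}[cX]=\Phi_{j}+\Gamma_{\Zb_{j}}V_{j}=j\Phi_{j}-(j-1)\Phi_{j-1}+\delta_{j},
\]
where $(j-1)\Phi_{j-1}=0$ if $j=1$. Summing \eqref{algo} therefore gives
$T_{j+1}=T_{1}-\gamma j\Phi_{j}-\gamma S_{j}$. Since $T_{j+1}=(j+1)u_{j+1}-ju_{j}$, this is
\eqref{halpern}.

Let $j\ge2$, $s:=\scal{X,\Zb_{j}}$ and $t:=\scal{X,V_{j}}/(j-1)$, so that $|t|\le1/2$. Then
$\delta_{j}=(j-1)\E_{j}[\vartheta X]$ with $\vartheta:=\ell'(Y,s-t)-\ell'(Y,s)+\beta t$. By
\eqref{sc}, $|\vartheta|\le e^{1/2}\beta t^{2}/2\le\beta t^{2}$. So \textbf{(P1)} gives
\[
(j-1)^{2}|\delta_{j}|_{*}^{2}\le\nu\,\E_{j}\left[\beta^{2}\scal{X,V_{j}}^{4}\right].
\]
The last expectation is at most $|V_{j}|^{2}Q_{j}$. By \eqref{nu}, it is also at most
$\nu^{2}|V_{j}|_{\Gamma}^{4}$.
\end{proof}

\subsection{Proofs of Section \ref{sec:coupling}}

We use three classical inequalities, for which see respectively \cite{Bur88},
\cite{Gar73} and \cite{Bur73}.

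\begin{lem}\label{lem:classical}
Let $k\ge1$. Let $(\chi_{i+1})$ be martingale differences in a Euclidean space, and let
$x_{i}\ge0$ be measurable at time $i+1$. For finite sums,
\begin{itemize}
\item[(a)] $\big\||\sum\chi_{i+1}|^{2}\big\|_{k}\le4k^{2}\big\|\sum|\chi_{i+1}|^{2}\big\|_{k}$;
\item[(b)] $\|\sum\E_{i}[x_{i}]\|_{k}\le k\|\sum x_{i}\|_{k}$;
\item[(c)] $\E[(\sum x_{i})^{k}]\le C(k)\big(\E[(\sum\E_{i}[x_{i}])^{k}]+\sum\E[x_{i}^{k}]\big)$.
In particular, if $\E_{i}[x_{i}^{k}]\le b_{i}^{k}$ with $b_{i}\ge0$, then
$\|\sum x_{i}\|_{k}\le C'(k)\|\sum b_{i}\|_{k}$.
\end{itemize}
\end{lem}

The next lemma is the expansion of powers used by \cite{God15}, with an explicit
dependence on the order of the moment.

\begin{lem}\label{lem:moments}
Let $(w_{j})_{j\ge j_{0}}$ be nonnegative and adapted, with $w_{j_{0}}\le w$ for a constant
$w$. Suppose that, for some constants $\eta_{j}>0$,
\[
w_{j+1}\le w_{j}+\eta_{j}+\zeta_{j+1},\qquad \E_{j}[\zeta_{j+1}]=0,\qquad
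\zeta_{j+1}^{2}\le8\eta_{j}w_{j}.
\]
Then $\|w_{j}\|_{k}\le w+24k\sum_{j_{0}\le i<j}\eta_{i}$ for every integer $k\ge1$.
\end{lem}

\begin{proof}
Let $N:=\|w_{j}\|_{k}+8k\eta_{j}$ and $t:=k\sqrt{8\eta_{j}/N}$. Expand
$((w_{j}+\eta_{j})+\zeta_{j+1})^{k}$. The term linear in $\zeta_{j+1}$ has mean zero. Since
$\|w_{j}+\eta_{j}\|_{k}\le N$, H\"older's inequality gives
\[
\E[w_{j+1}^{k}]\le N^{k}\Big(1+\sum_{l=2}^{k}\binom kl\Big(\frac{8\eta_{j}}{N}\Big)^{l/2}\Big)
\le N^{k}(e^{t}-t)\le N^{k}e^{t^{2}}.
\]
As $e^{x}\le1+2x$ on $[0,1]$, we get
$\|w_{j+1}\|_{k}\le Ne^{8k\eta_{j}/N}\le\|w_{j}\|_{k}+24k\eta_{j}$.
\end{proof}

For $x\in[0,1]$ and $l\in\mathbb{N}$, we have $x(1-x)^{l}\le1/(l+1)$ and
$(1-(1-x)^{l})^{2}\le lx$. Diagonalizing $\Gamma$, we deduce that for every vector $v$,
\begin{equation}\label{spectral}
|A^{l}v|_{\Gamma}\le|v|_{\Gamma},\qquad
|\gamma A^{l}v|_{\Gamma}\le\frac{|v|_{*}}{l+1},\qquad
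\Big|\sum_{i=0}^{l-1}A^{i}v\Big|_{\Gamma}\le\sqrt{\frac l\gamma}\,|v| .
\end{equation}
These bounds replace the usual contraction at rate $1-\gamma\lambda_{\min}$.

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Let $j\ge2$. By \eqref{basic} and $\gamma\le1$,
\[
|V_{j+1}|^{2}\le|V_{j}-\gamma cX|^{2}
\le|V_{j}|^{2}-2\gamma\alpha\scal{X,V_{j}}-\gamma q_{j}+2\gamma^{2}.
\]
By convexity, $\Delta_{j}-\Delta_{j-1}\le\scal{\Phi_{j},V_{j}}/(j-1)$. Divide the first
inequality by $2\gamma(j-1)$ and add the second:
\[
W_{j+1}\le W_{j}+\frac{\gamma}{j-1}+\zeta_{j+1},\qquad
\zeta_{j+1}:=\frac{\scal{\Phi_{j}-\alpha X,V_{j}}}{j-1}.
\]
Here $\E_{j}[\zeta_{j+1}]=0$ and
$\zeta_{j+1}^{2}\le4|V_{j}|^{2}/(j-1)^{2}\le8\gamma W_{j}/(j-1)$. Since $G$ is
$1$-Lipschitz, $W_{2}\le1+D$. Lemma \ref{lem:moments} applies with $\eta_{j}=\gamma/(j-1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:first}]
Let $k_{0}:=\lceil(14p+3)\ln n\rceil$. Then $p\le k_{0}\lesssim\sqrt L$.

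\medskip\noindent\textbf{Step 1: a martingale bound.}
Let $K:=\max_{1\le i\le n}|X_{i+1}|_{*}^{2}$. By \textbf{(P1)},
\[
\|K\|_{2k_{0}}\le n^{1/(2k_{0})}\,4k_{0}^{2}\nu d\lesssim\nu dL .
\]
Let $(\vartheta_{i+1})$ be adapted real variables, and let
$\chi_{i+1}:=\vartheta_{i+1}X_{i+1}-\E_{i}[\vartheta_{i+1}X_{i+1}]$. By \textbf{(P1)},
$|\chi_{i+1}|_{*}^{2}\le2K\vartheta_{i+1}^{2}+2\nu\E_{i}[\vartheta_{i+1}^{2}]$ for $i\le n$.
Lemma \ref{lem:classical}(a,b) and H\"older's inequality give, for $j\le n$ and $1\le k\le k_{0}$,
\begin{equation}\label{mart}
\Big\|\Big|\sum_{i\le j}\chi_{i+1}\Big|_{*}^{2}\Big\|_{k}
\lesssim k^{2}\nu dL\,\Big\|\sum_{i\le j}\vartheta_{i+1}^{2}\Big\|_{2k}.
\end{equation}

\medskip\noindent\textbf{Step 2: the event $\Omega$.}
By Lemma \ref{lem:energy}, $\|W_{j+1}\|_{2k_{0}}\lesssim L$ for $j\le n$. By \eqref{basic},
$\sum_{i\le j}c_{i+1}^{2}\le j(2+W_{n+1})$, so that
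\begin{equation}\label{sumc}
\Big\|\sum_{i\le j}c_{i+1}^{2}\Big\|_{2k_{0}}\lesssim jL\qquad(j\le n).
\end{equation}
Thus \eqref{mart} gives $\||M_{j}|_{*}^{2}\|_{k_{0}}\lesssim\nu djL^{3}$. Lemma
\ref{lem:classical}(b) gives $\|\sum_{i=2}^{n}Q_{i}/(i-1)\|_{k_{0}}\lesssim L^{3/2}$.

Consider the $2n+1$ variables $W_{j+1}$ and $|M_{j}|_{*}^{2}$, for $j\le n$, and
$\sum_{i=2}^{n}Q_{i}/(i-1)$. Let $\Omega$ be the event on which none of them exceeds $e$
times its $L^{k_{0}}$ norm. By Markov's inequality,
$\mathbb{P}(\Omega^{c})\le(2n+1)e^{-k_{0}}\le n^{-14p}$. The rest of the proof takes place on $\Omega$.

The bounds of (i) on $\sum Q_{i}/(i-1)$, $\Delta_{j}$ and $V_{j}$ are immediate. The bound
on $u_{j}$ follows from $u_{j}=T_{1}+\sum_{i=2}^{j}V_{i}/(i-1)$. By \eqref{delta},
\[
\Big(\sum_{i\le j}|\delta_{i}|_{*}\Big)^{2}
\le\nu\sum_{i=2}^{j}\frac{|V_{i}|^{2}}{i-1}\ \sum_{i=2}^{j}\frac{Q_{i}}{i-1}\lesssim\nu jL^{5/2}.
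\]
This proves (i), and also
\begin{equation}\label{Sbound}
|S_{j}|_{*}^{2}\lesssim\nu djL^{3}\qquad(j\le n).
\end{equation}

\medskip\noindent\textbf{Step 3: the average visits a neighbourhood of $m$.}
By \eqref{Sbound}, there is a deterministic integer $n_{1}\lesssim\nu^{3}dL^{3}$ such that
$16\nu|S_{j}|_{*}\le j$ for $n_{1}\le j\le n$. Take $C_{0}$ large enough that
$n_{0}\ge2n_{1}$. We may assume $n\ge n_{0}$, since otherwise (ii) is empty.

Since $0\preceq\Gamma_{h}\preceq I/4$ for all $h$, we have
$|\Phi_{j}|^{2}\le\scal{\Phi_{j},u_{j}}/4$ and $|S_{j}|^{2}\le|S_{j}|_{*}^{2}/4$. Also
$\scal{\Phi_{j},u_{j}}\ge\Delta_{j}$. By \eqref{halpern} and the convexity of $|\cdot|^{2}$,
\begin{align*}
(j+1)|u_{j+1}|^{2}&\le j\,|u_{j}-\gamma\Phi_{j}-\gamma S_{j}/j|^{2}+D^{2}\\
&\le j|u_{j}|^{2}-\tfrac32\gamma j\Delta_{j}+2\gamma|S_{j}|_{*}r_{j}+\gamma|S_{j}|_{*}^{2}/j+D^{2}.
\end{align*}
For $n_{1}\le j\le n$, \textbf{(P2)} gives
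\[
2|S_{j}|_{*}r_{j}\le2|S_{j}|_{*}\sqrt{2\Delta_{j}}+j\Delta_{j}/4\le8|S_{j}|_{*}^{2}/j+j\Delta_{j}/2 .
\]
Consequently,
\[
(j+1)|u_{j+1}|^{2}+\gamma j\Delta_{j}\le j|u_{j}|^{2}+D^{2}+9\gamma|S_{j}|_{*}^{2}/j .
\]
Fix an integer $t\in[n_{0},n]$ and sum from $n_{1}$ to $t$. By (i) and \eqref{Sbound},
\[
\sum_{j=n_{1}}^{t}j\Delta_{j}\lesssim n_{1}\left(D^{2}/\gamma+n_{1}L\right)
+t\left(D^{2}/\gamma+\nu dL^{3}\right)\lesssim ta .
\]
So there is $j\in[t/2,t]$ with $\Delta_{j}\lesssim a/t$. As $t\ge\nu^{2}a$, \textbf{(P2)}
yields $r_{j}\lesssim\sqrt{a/t}$.

\medskip\noindent\textbf{Step 4: the average stays there.}
Iterate \eqref{lin} from this time $j$. By \eqref{spectral} and \textbf{(P3)}, for $j\le i<t$,
\[
(i+1)r_{i+1}\le jr_{j}+D\sqrt{t/\gamma}+\sum_{l=j}^{i}\frac{|S_{l}|_{*}+l\nu^{3/2}r_{l}^{2}}{i-l+1}.
\]
Now use \eqref{Sbound} and $1+\ln n\lesssim\sqrt L$. There is a constant $C_{1}$, depending
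on $p$ but not on $C_{0}$, such that
\[
r_{j}\le C_{1}\sqrt{a/t},\qquad
r_{i+1}\le C_{1}\sqrt{a/t}+C_{1}\sqrt{\nu^{3}L}\,\max_{j\le l\le i}r_{l}^{2}.
\]
If $C_{0}\ge16C_{1}^{4}$, then $4C_{1}^{2}\sqrt{\nu^{3}La/t}\le1$. An induction on $i$ then
gives $r_{t}\le2C_{1}\sqrt{a/t}$. If also $C_{0}\ge64C_{1}^{2}$, then $4\nu r_{t}\le1$, and
\textbf{(P4)} gives $|V_{t}|_{\Gamma}^{2}\le2Q_{t}$. This proves (ii).
\end{proof}

\begin{rmq}\label{rmq:bad}
Suppose $n\ge n_{0}$. Then $D$, $\nu$ and $1/\gamma$ are at most $n$. By Lemma
\ref{lem:dec} and \eqref{basic}, $|V_{j}|\le n$ and $|u_{j}|\le2n$ almost surely, for
$j\le n$. Each variable to which we apply Lemma \ref{lem:first} below is therefore
almost surely $\lesssim n^{7}$. So $\Omega^{c}$ contributes at most a constant to its
$L^{2p}$ norm.
\end{rmq}

The next two proofs use Lemma \ref{lem:oracle}, whose proof does not depend on them.

\begin{proof}[Proof of Lemma \ref{lem:noise}]
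Note that $D^{2}/\gamma\le n_{0}$ and $(c^{*})^{2}\le2+\beta^{*}\scal{X,T^{*}_{j}}^{2}/2$. By
\eqref{sumc} and \eqref{energystar}, the indices $j<n_{0}$ contribute $\lesssim n_{0}L$. In
the rest of the proof, sums run over $n_{0}\le j<n$.

Let $U_{j}:=Z_{j}-Z^{*}_{j}$. Since $T_{j}=u_{j}+V_{j}$,
\[
c-c^{*}=\beta^{*}\scal{X,U_{j}}+e_{j},\qquad
e_{j}:=\alpha-\alpha^{*}-\beta^{*}\scal{X,u_{j}}+(\beta-\beta^{*})\scal{X,V_{j}} .
\]
Set $F:=\sum e_{j}^{2}$ and $J:=\sum\beta^{*}_{j+1}\scal{X_{j+1},U_{j}}^{2}$. It suffices to
bound $\|F\|_{2p}$ and $\|J\|_{2p}$.

By \textbf{(A1)}, $|e_{j}|\le|\scal{X,u_{j}}|\,(1+|\scal{X,V_{j}}|)$. By \eqref{nu} and the
Cauchy--Schwarz inequality,
\[
\big(\E_{j}[e_{j}^{4p}]\big)^{1/(2p)}\lesssim b_{j}:=\nu r_{j}^{2}+\nu^{2}r_{j}^{2}|V_{j}|_{\Gamma}^{2}.
\]
On $\Omega$, Lemma \ref{lem:first} gives
$\sum b_{j}\lesssim\nu^{2}a\sum(1+Q_{j})/j\lesssim\nu^{2}aL^{3/2}$. By Lemma
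\ref{lem:classical}(c) and Remark \ref{rmq:bad},
\begin{equation}\label{Fbound}
\nu\|F\|_{2p}\lesssim\nu^{3}aL^{3/2}\le n_{0}L .
\end{equation}

Next, $U_{j+1}=U_{j}-\gamma(\beta^{*}\scal{X,U_{j}}+e_{j})X$, so that
\[
|U_{j+1}|^{2}\le|U_{j}|^{2}-\gamma\beta^{*}\scal{X,U_{j}}^{2}
+2\gamma|e_{j}|\,|\scal{X,U_{j}}|+2\gamma e_{j}^{2}.
\]
Summing, with $J':=\sum\scal{X_{j+1},U_{j}}^{2}$, we get
\[
J\le|U_{n_{0}}|^{2}/\gamma+2F+2\sqrt{FJ'} .
\]
By Lemma \ref{lem:classical}(c) and \eqref{nu}, and then by Lemma \ref{lem:classical}(b),
\[
\|J'\|_{2p}\lesssim\nu\Big\|\sum|U_{j}|_{\Gamma}^{2}\Big\|_{2p}\lesssim\nu\|J\|_{2p}.
\]
Since $U_{n_{0}}=u_{n_{0}}+V_{n_{0}}-T^{*}_{n_{0}}$, Lemma \ref{lem:first}(i), Remark
\ref{rmq:bad} and \eqref{energystar} give
$\||U_{n_{0}}|^{2}/\gamma\|_{2p}\lesssim n_{0}L$. With \eqref{Fbound}, we obtain
\[
\|J\|_{2p}\lesssim n_{0}L+\sqrt{n_{0}L\,\|J\|_{2p}} .
\]
As $J$ is a bounded variable, it follows that $\|J\|_{2p}\lesssim n_{0}L$.
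\end{proof}

\begin{proof}[Proof of Theorem \ref{th:coupling}]
Since $n_{0}\lesssim\nu^{6}L^{5}(d+1/\gamma)$, we have $\nu L^{3/2}n_{0}\lesssim B_{n}$.

Suppose first that $n<n_{0}$. By \textbf{(P2)} and Lemma \ref{lem:energy},
$\|r_{n}\|_{2p}\lesssim\nu L\le\nu Ln_{0}/n$. Both $\nu^{2}d$ and $D^{2}/\gamma$ are at most
$n_{0}$, so Lemma \ref{lem:oracle} gives $\||u^{*}_{n}|_{\Gamma}\|_{2p}\lesssim n_{0}/n$. The
claim follows in this case.

Now let $n\ge n_{0}$. Subtract \eqref{linstar} from \eqref{lin} and iterate from
$u_{1}=u_{1}^{*}$. By \eqref{spectral},
\begin{equation}\label{final}
n\,|u_{n}-u^{*}_{n}|_{\Gamma}\le\sum_{j=1}^{n-1}\frac{1}{n-j}
\Big(|M_{j}-M^{*}_{j}|_{*}+\sum_{i\le j}|\delta_{i}|_{*}+j|\varepsilon_{j}|_{*}\Big).
\end{equation}
We bound the three terms in turn. By \eqref{mart} with $k=p$ and Lemma \ref{lem:noise},
\[
\big\||M_{j}-M^{*}_{j}|_{*}\big\|_{2p}^{2}\lesssim\nu dL\cdot n_{0}L\le n_{0}^{2}.
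\]
For the second term, use Lemma \ref{lem:first}(i) up to time $n_{0}$, and \eqref{delta}
with Lemma \ref{lem:first}(ii) afterwards. On $\Omega$,
\[
\sum_{i\le n}|\delta_{i}|_{*}\lesssim\sqrt{\nu n_{0}L^{5/2}}+\nu^{3/2}L^{3/2}\lesssim n_{0}.
\]
For the third term, use \textbf{(P3)} on $\Omega$. If $j\ge n_{0}$, then
$j|\varepsilon_{j}|_{*}\lesssim\nu^{3/2}a\le n_{0}$. If $j<n_{0}$, then $r_{j}\lesssim\nu L$ by
\textbf{(P2)}, so $j|\varepsilon_{j}|_{*}\lesssim\nu Ln_{0}$.

By Remark \ref{rmq:bad}, each bracket in \eqref{final} has $L^{2p}$ norm
$\lesssim\nu Ln_{0}$. Minkowski's inequality and $\sum_{j<n}1/(n-j)\lesssim\sqrt L$ finish the proof.
\end{proof}

\subsection{Proofs of Section \ref{sec:risk}}

\begin{proof}[Proof of Lemma \ref{lem:oracle}]
As in the proof of Lemma \ref{lem:energy},
\[
|T^{*}_{j+1}|^{2}\le|T^{*}_{j}|^{2}-2\gamma\alpha^{*}\scal{X,T^{*}_{j}}
-\gamma\beta^{*}\scal{X,T^{*}_{j}}^{2}+2\gamma^{2}.
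\]
Since $\E[\alpha^{*}X]=0$, Lemma \ref{lem:moments} with $\eta_{j}=2\gamma^{2}$ gives
\eqref{energystar}. Iterating \eqref{linstar},
\[
nu^{*}_{n}=\sum_{l=0}^{n-1}A^{l}T_{1}-\sum_{j=1}^{n-1}\Gamma^{-1}(I-A^{n-j})\xi^{*}_{j+1}.
\]
By \eqref{spectral}, the first sum has norm $|\cdot|_{\Gamma}$ at most $D\sqrt{n/\gamma}$.
Call the second sum $N$. Its terms are martingale differences, of norm
$|\cdot|_{\Gamma}$ at most $|\xi^{*}_{j+1}|_{*}$.

\medskip\noindent\textbf{Step 1: the $L^{2p}$ bound.}
By \eqref{nu} and \textbf{(P1)},
$(\E_{j}[|\xi^{*}_{j+1}|_{*}^{2p}])^{1/p}\lesssim\nu d\,(1+\nu|T^{*}_{j}|_{\Gamma}^{2})$. By Lemma
\ref{lem:classical}(b) and \eqref{energystar},
$\|\sum_{j<n}|T^{*}_{j}|_{\Gamma}^{2}\|_{p}\lesssim n+D^{2}/\gamma$. So Lemma
\ref{lem:classical}(a,c) gives $\||N|_{\Gamma}^{2}\|_{p}\lesssim\nu^{2}d(n+D^{2}/\gamma)$.

\medskip\noindent\textbf{Step 2: the $L^{2}$ bound.}
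By orthogonality, $\E[|N|_{\Gamma}^{2}]\le\sum_{j<n}\E[|c^{*}_{j+1}X_{j+1}|_{*}^{2}]$. Write
$T^{*}_{j}=T'_{j}+T''_{j}$, where $T'_{1}=T_{1}$, $T''_{1}=0$ and
\[
T'_{j+1}=(I-\gamma H)T'_{j},\qquad T''_{j+1}=(I-\gamma H)T''_{j}-\gamma\alpha^{*}X .
\]
Then $c^{*}X=HT'_{j}+(\alpha^{*}X+HT''_{j})$. Since $H^{2}\preceq H/4$,
\begin{equation}\label{contract}
\E[(I-\gamma H)^{2}]\preceq I-\gamma(2-\gamma/4)\Gamma .
\end{equation}
Hence $\sum_{j}\E[|T'_{j}|_{\Gamma}^{2}]\le D^{2}/\gamma$. By \eqref{nu} and \textbf{(P1)},
$\sum_{j}\E[|H_{j+1}T'_{j}|_{*}^{2}]\le\nu^{2}dD^{2}/\gamma$.

The vector $T''_{j}$ is centred and independent of the next observation. Its covariance
$\Lambda_{j}$ thus satisfies
$\Lambda_{j+1}=\E[(I-\gamma H)\Lambda_{j}(I-\gamma H)]+\gamma^{2}\Sigma$. By \eqref{contract}
and induction,
\begin{equation}\label{covbound}
\Lambda_{j}\preceq\frac{4\gamma\sigma^{2}}{8-\gamma}\,I .
\end{equation}
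Therefore
\[
\E\left[|\alpha^{*}X+HT''_{j}|_{*}^{2}\right]=\Tr\left(\Gamma^{-1}(\Sigma+\E[H\Lambda_{j}H])\right)\le d_{\gamma}.
\]
Minkowski's inequality gives $\||N|_{\Gamma}\|_{2}\le\sqrt{nd_{\gamma}}+\nu D\sqrt{d/\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:risk}]
We have $\nu D\sqrt{d/\gamma}\le B_{n}$. So Theorem \ref{th:coupling} and Lemma
\ref{lem:oracle} give \eqref{lprate}, as well as
\[
\|r_{n}\|_{2}\le\frac{\sqrt{d_{\gamma}}+D/\sqrt\gamma}{\sqrt n}+C\frac{B_{n}}{n}
\]
with $C$ universal. Take $p=1$. If $n<n_{0}$, Lemma \ref{lem:energy} gives
$\sqrt{2\E[\Delta_{n}]}\lesssim\sqrt L\lesssim B_{n}/n$, which implies \eqref{risk}. If
$n\ge n_{0}$, \textbf{(P3)} gives
\[
\sqrt{2\E[\Delta_{n}]}\le\|r_{n}\|_{2}+\|\nu^{3/2}r_{n}^{2}\|_{2}.
\]
By Lemma \ref{lem:first}(ii) and Remark \ref{rmq:bad},
$\|n\nu^{3/2}r_{n}^{2}\|_{2}\lesssim\nu^{3/2}a\le B_{n}$. This proves \eqref{risk}.
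\end{proof}

\subsection{Proofs of Section \ref{sec:as}}

\begin{proof}[Proof of Theorem \ref{th:as}]
In this proof, constants may depend on the law of $(X,Y)$, on $Z_{1}$ and on $\gamma$. By
Theorem \ref{th:coupling} and Markov's inequality,
\[
\mathbb{P}\left(|\Zb_{n}-\Zb^{*}_{n}|_{\Gamma}>n^{-1+\eta/2}\right)=O\left((\ln n)^{28p}\,n^{-p\eta}\right).
\]
This is summable for $p>1/\eta$, and the Borel--Cantelli lemma gives the first claim.

Extend the observations to an i.i.d.\ sequence indexed by $\mathbb{Z}$. By
\eqref{contract}, the series
\[
T^{\circ}_{j}:=-\gamma\sum_{i\ge0}(I-\gamma H_{j})\cdots(I-\gamma H_{j-i+1})\,\alpha^{*}_{j-i}X_{j-i}
\]
converges in $L^{2}$. It is a centred stationary solution of the recursion satisfied by
$T^{*}_{j}$ and $T''_{j}$. Its covariance is a fixed point of
$\Lambda\mapsto\E[(I-\gamma H)\Lambda(I-\gamma H)]+\gamma^{2}\Sigma$. By \eqref{contract}, this
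map is a strict contraction of the symmetric matrices in operator norm. So the equation
defining $\Lambda$ has a unique solution, which is the covariance of $T^{\circ}_{j}$.

Again by \eqref{contract}, $T^{*}_{j}-T^{\circ}_{j}$ and $T''_{j}-T^{\circ}_{j}$ tend to $0$
geometrically in $L^{2}$. Thus $\Lambda$ satisfies \eqref{covbound}. Together with
$\E[(H-\Gamma)^{2}]\preceq\Gamma/4$, this proves \eqref{sandwich}. We also get
$\sum_{j}|T^{*}_{j}-T^{\circ}_{j}|<\infty$ almost surely. Moreover,
$T^{\circ}_{n}=o(\sqrt n)$ almost surely, because these variables are identically
distributed and square integrable.

Let $\xi^{\circ}_{j+1}:=\alpha^{*}_{j+1}X_{j+1}+(H_{j+1}-\Gamma)T^{\circ}_{j}$. Summing
\eqref{oracle} gives $n\Gamma u^{*}_{n}=(T_{1}-T^{*}_{n+1})/\gamma-M^{*}_{n}$. The facts above
and the first claim now yield
\[
\Zb_{n}-m=-\frac1n\sum_{j=1}^{n}\Gamma^{-1}\xi^{\circ}_{j+1}+o\left(n^{-1/2}\right)\quad a.s.
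\]
The vectors $\Gamma^{-1}\xi^{\circ}_{j+1}$ are stationary ergodic martingale differences,
with covariance $\Sigma_{\gamma}$.

Real stationary ergodic martingale differences of variance $s^{2}<\infty$ have the
following two properties. Their sum divided by $\sqrt n$ converges in law to
$\mathcal{N}(0,s^{2})$ \citep{Bil61}. Their sum divided by $\sqrt{2n\ln\ln n}$ has upper limit
$s$ almost surely \citep{Sto70}. We apply them to $-\scal{v,\Gamma^{-1}\xi^{\circ}_{j+1}}$
for each $v$, and conclude with the Cram\'er--Wold theorem.
\end{proof}

\end{document}
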